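# NECESSARY AND SUFFICIENT CONDITIONS IN INVERSE PROBLEMS FOR REGULAR VARIATION OF LINEAR FILTERS

Claude

*Autonomous unpublished manuscript*

We ask when a regularly varying output of a linear filter forces a regularly varying input. Jacobsen, Mikosch, Rosiński and Samorodnitsky answered this in terms of the zeros of a Mellin transform, assuming moments of orders $\alpha\pm\delta$ for the filter and a condition on the input near the origin. We replace these assumptions by necessary and sufficient conditions. For a given output, the moment assumption can be weakened to Breiman's formula for that output, and no further. For all outputs at once, the extra moments are necessary for every filter with a finite moment of order $\alpha$, and for every random multiplier. We also determine when the condition on the input can be dropped. Applications are given to weighted sums, products and stochastic integrals.

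**1. Introduction.** Power-like tails usually survive linear operations, and it is natural to ask whether such operations can also create them. Fix $\alpha>0$ and write $\bar\nu(x)=\nu(x,\infty)$. A measure $\nu$, or a random variable with law $\nu$, is *regularly varying with exponent* $\alpha$, in symbols $\nu\in\mathcal R_\alpha$, if $\bar\nu(x)=x^{-\alpha}L(x)$ for large $x$ with $L$ slowly varying.

For $\sigma$-finite measures $\nu$ and $\rho\ne0$ on $(0,\infty)$, let $\nu\circledast\rho$ be the image of $\nu\times\rho$ under multiplication. Its tail is

$$H(x)=\int\bar\nu(x/y)\,\rho(dy)=\int\bar\rho(x/z)\,\nu(dz).\tag{1.1}$$

We call $\rho$ the *filter*, $\nu$ the *input* and $\nu\circledast\rho$ the *output*. The *inverse problem* asks whether $\nu\circledast\rho\in\mathcal R_\alpha$ implies $\nu\in\mathcal R_\alpha$. The following three instances are taken from [9].

EXAMPLE 1.1 (Weighted sums). Let $X=\sum_j\psi_jZ_j$ with $\psi_j>0$ and i.i.d. $Z_j$. The filter is $\sum_j\delta_{\psi_j}$ and the input is the law of $Z_1$ on $(0,\infty)$.

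EXAMPLE 1.2 (Products). Let $X=YZ$ with independent factors and $Y>0$. The filter is the law of $Y$, and $H(x)=P(X>x)$.

EXAMPLE 1.3 (Stochastic integrals). Let $X=\int f\,dM$ for a function $f\ge0$ and a Lévy process $M$. The filter is $\mathrm{Leb}\circ f^{-1}$. The input and output are the Lévy measures of $M$ and $X$, restricted to $(0,\infty)$.

Put $\|\rho\|_\alpha=\int y^\alpha\rho(dy)$. Theorem 2.3 of Jacobsen, Mikosch, Rosiński and Samorodnitsky [9] uses three conditions:

$$\int(y^{\alpha-\delta}\vee y^{\alpha+\delta})\,\rho(dy)<\infty\quad\text{for some }0<\delta<\alpha,\tag{1.2}$$

$$\int y^{\alpha+i\theta}\rho(dy)\neq0\quad\text{for all }\theta\in\mathbb R,\tag{1.3}$$

$$\lim_{b\to0}\limsup_{x\to\infty}\frac1{H(x)}\int_{(0,b]}\bar\rho(x/z)\,\nu(dz)=0.\tag{1.4}$$

It states that if all three hold and the output is in $\mathcal R_\alpha$, then

$$H(x)\sim\|\rho\|_\alpha\,\bar\nu(x),\qquad x\to\infty.\tag{1.5}$$

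It also shows that (1.3) cannot be omitted.

Damek, Mikosch, Rosiński and Samorodnitsky [3] extended this to signed and multivariate filters. They showed that the underlying uniqueness statement, the *cancellation property*, needs only $\|\rho\|_\alpha<\infty$ and (1.3). Their passage from cancellation to regular variation still assumes the analogues of (1.2) and (1.4). The converse theorem of Hazra and Maulik [7] for randomly weighted sums also uses moments of orders $\alpha\pm\delta$. Particular regularly varying products with an irregular factor are known; see [13] and Section 4 of [9]. In the direct problem, Breiman's lemma [2] has been extended below the moment of order $\alpha+\delta$; see [4] and, recently, [6].

Since $\delta$ appears in neither (1.3) nor (1.5), and cancellation does not need it, one might expect $\|\rho\|_\alpha<\infty$ to suffice. We show that this holds for many outputs, but that no filter violating (1.2) works for all of them. More precisely, let $\|\rho\|_\alpha<\infty$.

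- Under (1.3), a regularly varying output satisfies (1.5) if and only if (1.4) holds and Breiman's formula is valid for $H$ (Section 2).
- The inverse problem has a positive answer for all finite inputs if and only if (1.2) and (1.3) hold (Section 3).
- It has a positive answer for all $\sigma$-finite inputs if and only if, in addition, $\bar\rho(xu)\le Cx^{-\alpha-\delta}\bar\rho(u)$ for some $C,\delta>0$ and all $x,u\geq1$ (Section 4).

The second characterization remains true when $\|\rho\|_\alpha=\infty$, provided one half of (1.2) holds and some finite input has output in $\mathcal R_\alpha$. This covers Examples 1.1 and 1.2. It is false for completely arbitrary filters, as Example 3.6 shows. Sections 5–7 treat the three examples above. We work only in dimension one.

**2. The inverse problem for a given output.** We often use logarithmic coordinates. Let $\mu$ be the image of $y^\alpha\rho(dy)$ under $y\mapsto\log y$, and put

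$$h(t)=e^{\alpha t}\bar\nu(e^t),\qquad m(t)=e^{\alpha t}\bar\rho(e^t),\qquad\ell(t)=e^{\alpha t}H(e^t).$$

Then

$$\ell(t)=\int h(t-v)\,\mu(dv),\qquad m(u)=\int_{v>u}e^{-\alpha(v-u)}\mu(dv).\tag{2.1}$$

Since tails are monotone,

$$h(t+u)\le e^{\alpha u}h(t),\qquad m(t+u)\le e^{\alpha u}m(t),\qquad u\ge0.\tag{2.2}$$

Call $\ell$ *flat* if $\ell(t+u)/\ell(t)\to1$ as $t\to\infty$ for every $u$. This is the same as $\nu\circledast\rho\in\mathcal R_\alpha$. Condition (1.2) reads $\int e^{\delta|v|}\mu(dv)<\infty$, and (1.3) says that the Fourier transform of $\mu$ has no zeros. We freely use the uniform convergence theorem and Potter's bounds ([1], Theorems 1.5.2 and 1.5.6). The letters $c,C$ denote positive constants.

Let $\|\rho\|_\alpha<\infty$, and let $H$ be a tail that is regularly varying with exponent $\alpha$ and finite on $[x_0,\infty)$. Put $G(x)=H(x\vee x_0)$, and let $\nu_G$ be the finite measure with tail $G$. We say that *Breiman's formula* holds for $H$ if

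$$\int G(x/y)\,\rho(dy)\sim\|\rho\|_\alpha H(x).\tag{2.3}$$

By uniform convergence, this is equivalent to

$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{H(x)}\int_{y\notin[1/A,A]}G(x/y)\,\rho(dy)=0,\tag{2.4}$$

so the choice of $x_0$ is immaterial. Integrating only over $y>x/x_0$, we see that (2.4) implies $\bar\rho=o(H)$. Hence (1.4) follows from (2.3) when $\nu$ is finite.

THEOREM 2.1. *Let $0<\|\rho\|_\alpha<\infty$.*

(i) *Assume (1.3) and $\nu\circledast\rho\in\mathcal R_\alpha$. Then (1.5) holds if and only if (1.4) and (2.3) hold.*

(ii) *If (1.3) fails and $H$ satisfies (2.3), there is a measure $\nu\le C\nu_G$ that is not regularly varying and whose output tail is asymptotic to $H$.*

The sufficiency proof combines the subsequence scheme of [9] with Wiener's theorem, used as in [3].

PROOF. (i) Assume (1.4) and (2.3). Since $H(x)\ge\bar\rho(c)\bar\nu(x/c)$, we have $\bar\nu\le CH$ on some interval $[x_1,\infty)$ with $x_1\geq x_0$.

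For $0<b<x_1$, the restriction of $\nu$ to $(b,x_1]$ has output tail $o(H)$. Indeed, this tail vanishes eventually if $\rho$ has bounded support. Otherwise $\bar\nu(b)<\infty$, and the tail is at most $\bar\nu(b)\bar\rho(x/x_1)$. By (1.4), we may therefore restrict $\nu$ to $(x_1,\infty)$. Then $\bar\nu\le CG$ everywhere, and the output tail is still asymptotic to $H$.

Let $x_n\to\infty$. By Helly's theorem, along a subsequence $\bar\nu(x_nz)/H(x_n)\to\gamma(z)$ for all $z>0$, where $\gamma$ is nonincreasing and $\gamma(z)\le Cz^{-\alpha}$. Bounded convergence on $[1/A,A]$ and (2.4) give

$$\int\gamma(z/y)\,\rho(dy)=z^{-\alpha},\qquad z>0.$$

Thus the bounded function $f(t)=e^{\alpha t}\gamma(e^t)-1/\|\rho\|_\alpha$ satisfies $f*\mu=0$. Convolving $\mu$ with a normal density gives an integrable function whose Fourier transform has no zeros. By Wiener's theorem ([12], Chapter 9), its translates span a dense subspace of $L^1$. Hence $f=0$ a.e. Monotonicity gives $\gamma(1)=1/\|\rho\|_\alpha$, and (1.5) follows.

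Conversely, assume (1.5). Then

$$\frac1{H(x)}\int_{[1/A,A]}\bar\nu(x/y)\,\rho(dy)\to\frac1{\|\rho\|_\alpha}\int_{[1/A,A]}y^\alpha\rho(dy),$$

so (2.4) holds with $\bar\nu$ in place of $G$. Since $G\le C\bar\nu$, we obtain (2.4) itself. We also obtain (1.4), because the integral there is at most $\int_{y>x/b}\bar\nu(x/y)\rho(dy)$.

(ii) Let the integral in (1.3) vanish at $\theta$, so that $\theta\ne0$. Adapting the example in [9], put

$$\nu(dz)=\|\rho\|_\alpha^{-1}(1+\cos(\theta\log z))\,\nu_G(dz).$$

The measures $\nu_G(x\,\cdot)/G(x)$ on $(1,\infty)$ converge weakly to the Pareto law. Therefore

$$\frac{\|\rho\|_\alpha\bar\nu(x)}{G(x)}=1+\operatorname{Re}\frac{\alpha x^{i\theta}}{\alpha-i\theta}+o(1),$$

and $\nu$ is not regularly varying. Insert this expansion in (1.1) for $y\in[1/A,A]$, and control the remainder by (2.4). The oscillating term is multiplied by $\int y^{\alpha-i\theta}\rho(dy)=0$, so the output tail is asymptotic to $H$. □

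COROLLARY 2.2. *Assume $\|\rho\|_\alpha<\infty$, (1.3), and $H(x)=x^{-\alpha}L(x)$ with $L$ slowly varying. If $\nu$ is finite or satisfies (1.4), then (1.5) holds in each of the following cases:*

(a) *$\rho$ satisfies (1.2);*

(b) *$L$ is eventually bounded away from $0$ and $\infty$;*

(c) *$\rho$ is finite and $L(u)\le CL(x)$ for $x_0\le u\le x$.*

PROOF. For $x\ge x_0$, the ratio $G(x/y)/H(x)$ is at most a constant multiple of $y^{\alpha-\delta}\vee y^{\alpha+\delta}$, $y^\alpha$ and $1\vee y^\alpha$, respectively. Dominated convergence gives (2.3). □

Case (a) is the theorem of [9]. The same bound proves Breiman's lemma: under (1.2), every finite $\nu\in\mathcal R_\alpha$ satisfies (1.5). The condition in (c) comes from [4]. By Theorem 2.1, every other sufficient condition for Breiman's formula yields a converse as well.

**3. Regular variation determining measures.** Adapting the terminology of [9], we call $\rho$ *determining* if some finite input has output in $\mathcal R_\alpha$, and every such input is itself in $\mathcal R_\alpha$. The first requirement only excludes vacuous cases. The following is our main result.

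THEOREM 3.1. *Suppose that $\rho$ satisfies at least one of the conditions*

(A) $\|\rho\|_\alpha<\infty$;

(B) $\int_{(0,1]}y^{\alpha-\delta}\rho(dy)<\infty$ *for some* $\delta>0$;

(C) $\int_{(1,\infty)}y^{\alpha+\delta}\rho(dy)<\infty$ *for some* $\delta>0$.

*Then $\rho$ is determining if and only if (1.2) and (1.3) hold.*

To prove necessity we build an input for which $h$ has deep valleys with gentle slopes. A filter without the extra moments fills these valleys from their sides. Atoms placed at the bottom of the valleys are then invisible in the output.

Let $\phi$ be Lipschitz on $[0,\infty)$, with $\phi(0)=0$, $|\phi'|\le\alpha$ and $\phi'(t)\to0$. Let $\nu_\phi\in\mathcal R_\alpha$ be the probability measure for which $h(t)=e^{\phi(t)}$ when $t\ge0$ and $h(t)=e^{\alpha t}$ when $t<0$. For this input $|(\log h)'|\le\alpha$, so

$$\ell(t+u)\ge e^{-\alpha|u|}\ell(t),\qquad\ell(t)\ge c\,h(t).\tag{3.1}$$

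LEMMA 3.2. *If the input $\nu_\phi$ satisfies $\ell(0)<\infty$ and $m(t)=o(\ell(t))$ as $t\to\infty$, then $\ell$ is flat.*

PROOF. By (3.1), $\ell$ is finite. Fix $u$ and $\varepsilon>0$. Choose $T$ such that $|h(w+u)-h(w)|\le\varepsilon h(w)$ for $w\ge T$. For $w<T$ use the bound $h(w)\le e^{\alpha w}$, which holds everywhere. By (2.1),

$$|\ell(t+u)-\ell(t)|\le\varepsilon\ell(t)+Ce^{\alpha T}m(t-T).$$

The last term is $o(\ell(t))$ by (3.1). □

LEMMA 3.3. *Let $\nu$ be an input with $\bar\nu>0$, such that $\ell$ is flat and finite on $[0,\infty)$ and $m=o(\ell)$. Suppose that, for some $s_n\to\infty$,*

$$\sup_{t\ge0}\frac{h(s_n)\,m(t-s_n)}{\ell(t)}\to0.\tag{3.2}$$

*Then there is a finite measure $\tau$ on $(1,\infty)$ such that $\nu+\tau$ is not regularly varying with any exponent, while its output tail is asymptotic to $H$. If $\Phi\ge0$ is nondecreasing and $\int\Phi\,d\nu<\infty$, we can also arrange that $\int\Phi\,d\tau<\infty$.*

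PROOF. Put $z_n=e^{s_n}$, and note that $\Phi(z_n)\bar\nu(z_n)\to0$. Pass to a subsequence along which $\bar\nu(z_{n+1})\le\bar\nu(z_n)/2$, and both $\Phi(z_n)\bar\nu(z_n)$ and the supremum in (3.2) are at most $2^{-n}$. Let

$$\tau=\sum_n\bar\nu(z_n)\delta_{z_n}.$$

The $n$th atom adds $h(s_n)m(t-s_n)$ to $\ell(t)$. This is at most $2^{-n}\ell(t)$, and it is $o(\ell(t))$ for fixed $n$. Hence the total addition is $o(\ell(t))$.

On the other hand, $(\nu+\tau)(z_n,\infty)\le2\bar\nu(z_n)$. The atom at $z_n$ thus has at least half the mass of the tail beyond it, which excludes regular variation. □

We will use an elementary fact several times. Let $\delta_n\downarrow0$ and $0=T_0<T_1<\cdots\to\infty$. The function $g$ with $g(0)=0$ and slope $\delta_n$ on $[T_{n-1},T_n]$ is concave, and

$$g(t)\ge\delta_nt,\qquad0\le t\le T_n.\tag{3.3}$$

In particular, suppose that a measure on $[0,\infty)$ integrates $e^{-\delta t}$ for every $\delta>0$. If the $T_n$ grow fast enough, it also integrates $e^{-g}$.

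PROPOSITION 3.4. *Assume one of* (A), (B), (C), *and suppose that*

$$\int e^{-\delta|v|}\mu(dv)<\infty\quad\text{and}\quad\int e^{\delta|v|}\mu(dv)=\infty\qquad\text{for all }\delta>0.\tag{3.4}$$

*Then some $\nu_\phi$ satisfies the hypotheses of Lemma 3.3. In case* (A) *it can be chosen with $\bar\nu_\phi(z)\le z^{-\alpha}$, and in case* (C) *with $\int z^\alpha\nu_\phi(dz)<\infty$.*

PROOF. Fix one of the three cases. In (B) and (C), take $\delta<\alpha$ for which the condition holds. In (A), put $\delta=\alpha/2$. By (2.1),

$$m(u)\le Ce^{-\delta|u|}\quad\text{for }u\le0\text{ in case (B), and for }u\ge0\text{ in case (C)}.\tag{3.5}$$

*Step 1. The construction.* Using (3.3), choose $g$ on $\mathbb R$ with $g(0)=0$ and $\int e^{-g}d\mu<\infty$. On each half-line, $g$ is to be a concave nondecreasing function of $|u|$, with slope at most $\delta/4$ and tending to zero. We take

$$g=0\text{ on }(-\infty,0]\text{ in cases (A), (B)};\qquad g=0\text{ on }[0,\infty)\text{ in cases (A), (C)}.$$

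This is possible because $\mu$ is finite on those half-lines. In case (C) we also require $\int_{-\infty}^0e^{-g(u)}du<\infty$. By dominated convergence,

$$e^{-g(u)}m(u)\le\int_{v>u}e^{-\alpha(v-u)/2}e^{-g(v)}\mu(dv)\to0,\qquad|u|\to\infty.\tag{3.6}$$

Put $\varepsilon_n=\delta5^{-n}$. Choose $U_n>0$ such that

$$g(u)\le\varepsilon_n|u|,\qquad m(u)\le e^{g(u)}/n,\qquad e^{-\delta|u|/2}\le1/n\qquad\text{for }|u|\ge U_n.\tag{3.7}$$

By (3.4) we can choose $D_n>0$ such that $\Gamma_n=\varepsilon_nD_n$ increases and

$$\int_{|v|\le D_n}e^{\varepsilon_n|v|/2}\mu(dv)\ge ne^{\alpha U_n}\sup_{|u|\le U_n}m(u).\tag{3.8}$$

Define the $n$th valley by

$$V_n(u)=\min\{\varepsilon_n|u|,\ \Gamma_n+g(u)\}.$$

On each half-line, $V_n$ is concave and nondecreasing in $|u|$, with slope at most $\varepsilon_n$ and tending to zero. It equals $\varepsilon_n|u|$ for $|u|\le D_n$. For $|u|\ge D_n$ it is at least $\Gamma_n$, with equality on any half-line where $g=0$. Also, $V_n(u)\ge g(u)$ for $|u|\ge U_n$.

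Let $\phi_0(t)=g(t)-g(-t)$ for $t\geq0$, and let $I_0=\{0\}$. Inductively, place $I_n=[s_n-D_n,s_n+D_n]$ to the right of $I_{n-1}$, at a distance $d_n\ge1$ from it. Take $d_n$ so large that

$$m(u)\le e^{g(u)-\Gamma_n}/n\qquad\text{for }|u|\ge d_n,\tag{3.9}$$

and that $\phi_0+\sum_{k<n}V_k(\cdot-s_k)$ has slope at most $\varepsilon_n/4$ in absolute value on $I_n$. Set

$$\phi(t)=\phi_0(t)+\sum_{n\ge1}\bigl(V_n(t-s_n)-V_n(-s_n)\bigr),\qquad t\ge0.$$

Since $\sum\varepsilon_n=\delta/4$, we have $|\phi'|\le\delta/2$ and $\phi'(t)\to0$. We take $\nu_\phi$ as the input.

*Step 2. The output is regularly varying.* In cases (A) and (C), every term of the series is nonpositive. So $h(t)\le e^{-g(-t)}$ for $t\ge0$. This gives $\ell(0)<\infty$ and the last assertion of the proposition. In case (B), $\ell(0)<\infty$ because $h(t)\le e^{\delta t/2}$ for $t\geq 0$.

Next, $m=o(h)$ at infinity. In case (C) this follows from (3.5). In cases (A) and (B) we have $V_n(-s_n)=\Gamma_n$. Hence $\phi\ge g$ outside the intervals $I_n$, and $\phi\ge g-\Gamma_n$ on $I_n$, so the claim follows from (3.6) and (3.9). By (3.1) and Lemma 3.2, $m=o(\ell)$ and $\ell$ is flat.

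*Step 3. Away from the bottom of a valley.* We claim that

$$h(s_n)m(u)\le\frac Cn\,h(s_n+u)\qquad\text{if }|u|\ge U_n,\ s_n+u\ge0.\tag{3.10}$$

Where (3.5) applies, this follows from $|\phi'|\le\delta/2$ and (3.7). Two situations remain.

First, let $u>0$ in case (A) or (B). Then $\phi_0$ and the terms with $k<n$ are nondecreasing on $[s_n,\infty)$. For $k>n$ we have $V_k(s_n-s_k)=\Gamma_k$.

Second, let $u<0$ in case (A) or (C). Then $\phi_0$ and the terms with $k>n$ are nonincreasing on $[0,s_n]$. For $k<n$ we have $V_k(s_n-s_k)=\Gamma_k$.

In both situations, therefore,

$$\phi(s_n+u)-\phi(s_n)\ge g(u)-\sum_{k\ne n}\Gamma_k\mathbf 1(s_n+u\in I_k).$$

If the sum is zero, (3.7) gives (3.10). Otherwise $s_n+u\in I_k$ for exactly one $k\ne n$. With $j=k\vee n$, we then have $|u|\ge d_j$, and (3.9) gives $m(u)\le e^{g(u)-\Gamma_k}/n$. This proves (3.10).

*Step 4. Near the bottom.* Since $\sum_{k>n}\varepsilon_k=\varepsilon_n/4$, the function $\phi-V_n(\cdot-s_n)$ has slope at most $\varepsilon_n/2$ in absolute value on $I_n$. Thus $h(s_n-v)\ge h(s_n)e^{\varepsilon_n|v|/2}$ for $|v|\le D_n$. For $|u|\le U_n$, (3.1) and (3.8) now give

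$$\ell(s_n+u)\ge e^{-\alpha U_n}\ell(s_n)\ge n\,h(s_n)m(u).$$

Together with (3.10) and $\ell\ge ch$, this bounds the supremum in (3.2) by $C/n$. □

PROOF OF THEOREM 3.1. Assume (1.2). The Pareto input has output in $\mathcal R_\alpha$. By Corollary 2.2(a) and Theorem 2.1(ii), $\rho$ is determining if and only if (1.3) holds.

Now suppose that $\rho$ is determining and (1.2) fails. Some finite $\nu\in\mathcal R_\alpha$ has output in $\mathcal R_\alpha$. For every $\delta>0$ we have $h(t)\ge c_\delta e^{-\delta t}$ on $[0,\infty)$. Since $\ell$ is eventually finite, $\mu$ is locally finite and $\int_{-\infty}^0e^{\delta v}\mu(dv)<\infty$. Moreover, $\bar\rho\le H/\bar\nu(1)$ gives $\int_0^\infty e^{-\delta v}\mu(dv)<\infty$.

So (3.4) holds. Proposition 3.4 and Lemma 3.3 produce a finite input outside $\mathcal R_\alpha$ with output in $\mathcal R_\alpha$, a contradiction. □

If we also ask for comparable tails, or for the direct implication, no assumption on $\rho$ is needed.

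COROLLARY 3.5. *For any nonzero $\sigma$-finite $\rho$, the following are equivalent:*

(i) *(1.2) and (1.3) hold;*

(ii) *$\rho$ is determining, and $H=O(\bar\nu)$ for every finite input with output in $\mathcal R_\alpha$;*

(iii) *a finite input is in $\mathcal R_\alpha$ if and only if its output is.*

PROOF. Corollary 2.2 and Breiman's lemma show that (i) implies (ii) and (iii). By Fatou's lemma, (ii) implies (A), and hence (i).

Assume (iii). The Pareto input shows that $\mu(-\infty,0]<\infty$. If (B) failed, we could choose $T_n$ with $\int_{(-T_n,-T_{n-1}]}e^{\alpha|v|/n}\mu(dv)\ge1$ for all $n$. Take $g$ as in (3.3) with $\delta_n=\alpha/n$. The input $\nu_g\in\mathcal R_\alpha$ would then have $\ell\equiv\infty$, contrary to (iii). So (B) holds, and Theorem 3.1 applies. □

Theorem 3.1 itself does need an assumption. The next filter even satisfies $\int_{(0,1]}y^\alpha\rho(dy)<\infty$.

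EXAMPLE 3.6 (A determining filter with $\|\rho\|_\alpha=\infty$). Let $v_k=1+\cdots+k$ and $\log w_k=0.9(\sqrt1+\cdots+\sqrt k)$. Define $\rho$ through

$$\mu=\sum_{j\ge1}e^{-\sqrt j}\delta_{-j}+\sum_{k\ge1}w_k\delta_{v_k}.$$

For $\phi(t)=\min(\alpha t,0.95\sqrt t)$, the input $\nu_\phi$ has $\ell(0)<\infty$. For large $k$ and $v_{k-1}\le t<v_k$,

$$m(t)\le Cw_ke^{-\alpha(v_k-t)},\qquad\ell(t)\ge w_{k-1}e^{-\alpha(v_k-t)}h(k).$$

Hence $m(t)/\ell(t)\le Ce^{-0.05\sqrt k}$, and the output is in $\mathcal R_\alpha$ by Lemma 3.2.

Now take any finite input with flat $\ell$. Then $h(t)\le Ce^{\alpha t}$ for all $t$. Finiteness of $\ell$ at a large integer gives $\sum_je^{-\sqrt j}h(j)<\infty$. By (2.2) and subadditivity of the square root,

$$h(t)+\sum_{j\geq1}e^{-\sqrt j}h(t+j)\le Ce^{\sqrt t},\qquad t\ge0.\tag{3.11}$$

We claim that, uniformly for $|u|\le k/2$ as $k\to\infty$,

$$\ell(v_k+u)/w_k=h(u)+e^{-0.9\sqrt k}h(k+u)+o(1).\tag{3.12}$$

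The two main terms come from the atoms $v_k$ and $v_{k-1}$. The other atoms contribute to $\ell(v_k+u)$ as follows.

- By (3.11), the negative atoms contribute $O(e^k)=o(w_k)$.
- For large $k$, an atom $v_i$ with $i>k$ contributes at most $Cw_ke^{-\alpha(v_i-v_k)/4}$. These bounds sum to $o(w_k)$.
- An atom $v_i$ with $i\le k-2$ contributes at most $Cw_i\exp\sqrt{v_k-v_i+k/2}$. For $i=k-2$ and large $k$, this is at most $Cw_ke^{-0.2\sqrt k}$, since $\sqrt{2.5}<1.6$. Replacing $i$ by $i-1$ raises the square root by at most $\sqrt i/2$ and lowers $\log w_i$ by $0.9\sqrt i$. So the same bound holds for all these atoms, of which there are fewer than $k$.

This proves (3.12).

Choose $u_0$ and $u_1<0$ with $h(u_1)<h(u_0)$. Since $\ell(v_k+u_1)\sim\ell(v_k+u_0)\ge w_kh(u_0)$, relation (3.12) gives $h(k+u_1)\ge ce^{0.9\sqrt k}$ for large $k$. By (2.2), $h(t)\ge ce^{0.9\sqrt t}$ for large $t$.

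For $k/4\le u\le k/2$, the first term in (3.12) is therefore at least $ce^{0.45\sqrt k}$. By (3.11), the second is at most $Ce^{0.33\sqrt k}$. Thus $\ell(v_k+u)\sim w_kh(u)$ uniformly in this range. Taking $k=\lfloor3u\rfloor$ shows that $h$ is flat. Hence $\rho$ is determining.

We do not classify the determining filters that violate all of (A), (B) and (C). By Corollary 3.5, both tail comparability and the direct implication fail for them.

**4. Inputs with infinite mass near the origin.** We now decide when (1.4) can be dropped. Let $W:[1,\infty)\to[0,\infty)$ be nonincreasing with $W\ge\bar\rho$. Let $\mathcal N_W$ be the class of $\sigma$-finite $\nu$ with $\int_{(0,1]}W(1/z)\nu(dz)<\infty$. The relevant condition is that, for some $C,\delta>0$,

$$\bar\rho(xu)\le Cx^{-\alpha-\delta}W(u)\qquad\text{for all }x,u\ge1.\tag{4.1}$$

THEOREM 4.1. *Assume (1.2) and (1.3). If (4.1) holds, every $\nu\in\mathcal N_W$ with output in $\mathcal R_\alpha$ satisfies (1.5). If (4.1) fails, some $\nu\in\mathcal N_W$ is not regularly varying but has output in $\mathcal R_\alpha$.*

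PROOF. Under (4.1), $\int_{(0,1]}\bar\rho(x/z)\nu(dz)=O(x^{-\alpha-\delta})$. So (1.4) holds and Corollary 2.2(a) applies.

For the converse we use a gliding hump argument. Put $w(r)=e^{\alpha r}W(e^r)$. Then

$$m(r+t)\le w(r+t)\le e^{\alpha t}w(r),\qquad r,t\ge0.$$

If (4.1) fails, there are $r_j,t_j\ge0$ with

$$m(r_j+t_j)>je^{-\alpha t_j/j}w(r_j).$$

It follows that $t_j\to\infty$ and that $W>0$ everywhere. Passing to a subsequence preserves the inequality, so we may assume that $t_j$ is positive and increasing.

Take $g$ as in (3.3) with $T_j=t_j$ and $\delta_j=\alpha/j$, and let $h$ belong to the input $\nu_{-g}$. Then $h$ decreases on $[0,\infty)$ and $h(t_j)\le e^{-\alpha t_j/j}$. By (1.2), $m(u)\le Ce^{-\delta|u|}$ on $\mathbb R$ for some $\delta>0$. Therefore

$$M_j=\sup_{t\ge0}\frac{m(r_j+t)}{h(t)}\in[jw(r_j),\infty).$$

The functions $k_j(t)=m(r_j+t)/M_j$, $t\ge0$, satisfy

$$k_j\le h,\qquad k_j(t)\le e^{\alpha t}/j,\qquad k_j(t)=o(h(t))\ \text{ as }t\to\infty.\tag{4.2}$$

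Choose $u_j\geq0$ with $k_j(u_j)\ge h(u_j)/2$. By (4.2), $u_j\to\infty$.

We smooth these humps with tent functions. Let $D_n=n4^n+1$ and $b_n(s)=4^{-n}(\min(s,2D_n-s))_+$. Then

$$b_n\ge n\ \text{ on }[D_n-1,D_n],\qquad\int(|b_n'|-2^{-n}b_n)_+\,ds\le2^{1-n}.\tag{4.3}$$

Choose $j=j(n)$ so large that

$$\frac1j\int b_n(s)e^{\alpha s}ds\le2^{-n},\qquad s_n:=u_j-D_n\ge n,\qquad h(u_j)\ge h(s_n)/2.$$

Let $\nu_n$ be the image of $M_j^{-1}b_n(s)e^{\alpha(r_j+s)}ds$ under $s\mapsto e^{-r_j-s}$. This measure lives on $(0,1]$, and

$$\int W(1/z)\,\nu_n(dz)=M_j^{-1}\int b_n(s)w(r_j+s)\,ds\le2^{-n}.$$

Hence $\nu=\nu_{-g}+\sum_n\nu_n$ is in $\mathcal N_W$. It has the same tail as $\nu_{-g}$ on $[1,\infty)$.

For $t\ge0$, the contribution of $\nu_n$ to $\ell(t)$ is

$$\ell_n(t)=\int b_n(s)k_j(t+s)\,ds\le2^{-n}e^{\alpha t},$$

and $\ell_n'(t)=-\int b_n'(s)k_j(t+s)\,ds$. By (4.2), (4.3) and the monotonicity of $h$,

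$$|\ell_n'|\le2^{-n}\ell_n+2^{1-n}h,\qquad\ell_n'=o(h)\ \text{ for fixed }n.$$

Thus $\Lambda=\|\rho\|_\alpha h+\sum_n\ell_n$ is finite and locally absolutely continuous. For every $N$ it satisfies $|\Lambda'|\le(o(1)+C2^{-N})\Lambda$, so $\Lambda$ is flat. By Breiman's lemma, $\ell\sim\Lambda$. Hence $\ell$ is flat, and $m=o(\ell)$.

Finally, (2.2) and (4.3) give

$$\ell(s_n)\ge ne^{-\alpha}k_j(u_j)\ge ne^{-\alpha}h(s_n)/4.$$

By Potter's bounds, $\ell(s_n)\le Ce^{\delta|t-s_n|}\ell(t)$ for $t\ge0$. The supremum in (3.2) is therefore at most $Ch(s_n)/\ell(s_n)\to0$, and Lemma 3.3 completes the proof. □

COROLLARY 4.2. *Let $0<\|\rho\|_\alpha<\infty$. Every $\sigma$-finite input with output in $\mathcal R_\alpha$ is in $\mathcal R_\alpha$ if and only if (1.2) and (1.3) hold and (4.1) holds with $W=\bar\rho$. In that case (1.5) holds as well.*

PROOF. The Pareto input has $x^\alpha H(x)\to\|\rho\|_\alpha$. So Theorem 3.1 shows that (1.2) and (1.3) are necessary. If $H(x_0)<\infty$, the image of $\nu$ under $z\mapsto z/x_0$ is in $\mathcal N_{\bar\rho}$. Now apply Theorem 4.1. □

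For instance, gamma and lognormal filters satisfy (4.1) with $W=\bar\rho$. A filter with infinitely many atoms at the points $e^{n^2}$, and no other mass, does not, however small the atoms are.

**5. The inverse problem for weighted sums.** The following lemma reduces Example 1.1 to (1.1) without moment or tail balance conditions. Its proof is a one-sided version of the stopping time argument of Hoffmann-Jørgensen [8].

LEMMA 5.1. *Let $X=\sum_j\xi_j$ be an a.s. convergent series of independent random variables. Put $F(x)=P(X>x)$ and $K(x)=\sum_jP(\xi_j>x)$. If either $F$ or $K$ is regularly varying with exponent $\alpha$, then $F\sim K$.*

PROOF. Let $S_n$ be the partial sums, with $S_0=0$. Put

$$q(M)=P\Bigl(\sup_j|\xi_j|+\sup_{n\ge0}|X-S_n|>M\Bigr),$$

so that $q(M)\to0$ as $M\to\infty$. By the Borel–Cantelli lemma, $K$ is finite on $(0,\infty)$, and hence $K(x)\to0$. Bonferroni's inequality for the events $\{\xi_j>x+M,\ X-\xi_j\ge-M\}$ gives

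$$F(x)\ge(1-q(M))K(x+M)-K(x+M)^2.\tag{5.1}$$

Let $0<\varepsilon<1/2$ and $T=\inf\{n:S_n>\varepsilon x\}$. By independence, $F(\varepsilon x-M)\ge(1-q(M))P(T<\infty)$. So $P(T<\infty)\le2F(\varepsilon x/2)$ for large $x$. If $X>x$, then $T<\infty$, and either $\xi_T>(1-2\varepsilon)x$ or $X-S_T>\varepsilon x$. Hence, for large $x$,

$$F(x)\le K((1-2\varepsilon)x)+2q(\varepsilon x)F(\varepsilon x/2).\tag{5.2}$$

If $F$ is regularly varying, (5.1) and (5.2) give $F\sim K$. If $K$ is regularly varying, (5.2) with $\varepsilon=1/4$ shows that the locally bounded function $r=F/K$ satisfies $r(x)\le C+o(1)r(x/8)$. So $r$ is bounded, and (5.1) and (5.2) again give $F\sim K$. □

Here and in Section 7 we use the nondecreasing function

$$\Phi(z)=\int\bigl((yz)^2\wedge1\bigr)\rho(dy).$$

THEOREM 5.2. *Let $\psi_j>0$, let $Z_j$ be i.i.d. copies of $Z$, and consider the condition*

$$\sum_j\psi_j^{\alpha-\delta}<\infty\ \text{ for some }0<\delta<\alpha,\qquad\sum_j\psi_j^{\alpha+i\theta}\ne0\ \text{ for all }\theta\in\mathbb R.\tag{5.3}$$

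(i) *Assume (5.3). If $X=\sum_j\psi_jZ_j$ converges a.s. and $X\in\mathcal R_\alpha$, then $P(X>x)\sim P(Z>x)\sum_j\psi_j^\alpha$.*

(ii) *Suppose that the series converges a.s. for at least one $Z\in\mathcal R_\alpha$, and that (5.3) fails. Then there is a symmetric $Z$, not regularly varying, for which the series converges a.s. and $X\in\mathcal R_\alpha$.*

Compared with Theorem 3.1 of [9], part (i) needs no condition on the left tail of $Z$. Part (ii) shows that the summability condition is also necessary.

PROOF. Let $\rho=\sum_j\delta_{\psi_j}$. Part (i) follows from Lemma 5.1 and Corollary 2.2(a).

(ii) Symmetrization and the three-series theorem give $\sum\psi_j^2<\infty$. Since $\sum P(Z>1/\psi_j)<\infty$, we also have $\sum\psi_j^\beta<\infty$ for all $\beta>\alpha$. So $\Phi(1)<\infty$, and (C) and the first half of (3.4) hold.

If the first part of (5.3) fails, let $\nu_1$ be the measure given by Proposition 3.4 in case (C). Otherwise let $\nu_1=\nu_G$ with $G(x)=x^{-\alpha}(\log x)^{-2}$ for $x\geq e$. In either case $\nu_1\in\mathcal R_\alpha$ is finite, $\int z^\alpha\nu_1(dz)<\infty$, and its output tail $H_1$ is finite.

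We check that $\int\Phi\,d\nu_1<\infty$. For $\alpha\ge2$, use $\Phi(z)\le\Phi(1)(1\vee z^2)$. For $\alpha<\beta<2$, Potter's bounds give $H_1(x)\le Cx^{-\beta}$ on $(0,1]$, and $\int\Phi\,d\nu_1=\int_0^12xH_1(x)\,dx$.

Lemma 3.3 in the first case, and Theorem 2.1(ii) in the second, now give a finite $\nu$ with $\int\Phi\,d\nu<\infty$ that is not regularly varying and has output in $\mathcal R_\alpha$. Let $Z$ be symmetric, with the law of $|Z|$ proportional to $\nu$. Then $\sum_jE[(\psi_jZ)^2\wedge1]<\infty$, so the series converges a.s. By Lemma 5.1, $X\in\mathcal R_\alpha$. □

**6. The inverse problem for products.** Let $Y>0$. If $EY^\beta=\infty$ for some $0<\beta<\alpha$, then no $Z$ independent of $Y$ gives $YZ\in\mathcal R_\alpha$. The next theorem covers every other $Y$.

THEOREM 6.1. *Let $Y>0$ satisfy $EY^\beta<\infty$ for all $0<\beta<\alpha$. The implication $YZ\in\mathcal R_\alpha\Rightarrow Z\in\mathcal R_\alpha$ holds for all $Z$ independent of $Y$ if and only if*

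$$EY^{\alpha+\delta}<\infty\ \text{ for some }\delta>0\qquad\text{and}\qquad EY^{\alpha+i\theta}\ne0\ \text{ for all }\theta\in\mathbb R.$$

PROOF. The law of $Y$ satisfies (B) and the first half of (3.4). If $EY^{\alpha+\delta}=\infty$ for all $\delta>0$, Proposition 3.4 and Lemma 3.3 give a counterexample after normalization. Otherwise (1.2) holds, and Theorem 3.1 applies. □

EXAMPLE 6.2. Let $EY^\alpha<\infty$, let $EY^{\alpha+i\theta}$ have no real zeros, and let all moments of order above $\alpha$ be infinite. If $P(YZ>x)\sim cx^{-\alpha}(\log x)^p$ with $p\ge0$, then Corollary 2.2(c) gives $P(Z>x)\sim P(YZ>x)/EY^\alpha$. Nevertheless, some $Z$ that is not regularly varying has $YZ\in\mathcal R_\alpha$. By [3], the law of $Y$ has the cancellation property. Thus cancellation does not imply a positive answer to the inverse problem.

**7. The inverse problem for stochastic integrals.** Let $f\ge0$ be measurable, and let $\rho$ be the restriction of $\mathrm{Leb}\circ f^{-1}$ to $(0,\infty)$. Let $M$ be a Lévy process with Lévy measure $\eta$. We use two known results.

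First, if $X=\int f\,dM$ exists, then $\int\Phi(|z|)\eta(dz)<\infty$, and the Lévy measure of $X$ on $(0,\infty)$ is $\eta|_{(0,\infty)}\circledast\rho$. For symmetric $M$ without a Gaussian part, this integrability is also sufficient for existence; see [11].

Second, an infinitely divisible law is in $\mathcal R_\alpha$ if and only if its Lévy measure is, and then their right tails are asymptotically equal; see [5, 10].

In this section, (4.1) is understood with

$$W(u)=\Phi(1/u)=\int\bigl((f(s)/u)^2\wedge1\bigr)\,ds.$$

THEOREM 7.1. (i) *Assume (1.2), (1.3) and (4.1). If $X$ exists and $X\in\mathcal R_\alpha$, then $P(X>x)\sim\eta(x,\infty)\int f(s)^\alpha ds$.*

(ii) *Suppose that $0<\int f(s)^\alpha ds<\infty$ and $\int_1^\infty\Phi(z)z^{-\alpha-1}dz<\infty$. If any of (1.2), (1.3), (4.1) fails, there is a symmetric Lévy process for which $X$ exists and $X\in\mathcal R_\alpha$, while $\eta$ is not regularly varying.*

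The second assumption in (ii) says that $X$ exists for a compound Poisson process with symmetric Pareto jumps of exponent $\alpha$. For $\alpha<2$ it follows from the first.

PROOF. (i) Existence of $X$ gives $\eta|_{(0,\infty)}\in\mathcal N_W$. Apply Theorem 4.1.

(ii) If (1.2) fails, use Proposition 3.4 in case (A) and Lemma 3.3. If (1.2) holds and (1.3) fails, use Theorem 2.1(ii) with $H(x)=x^{-\alpha}$ and $x_0=1$. If only (4.1) fails, use the construction in Theorem 4.1.

Before any atoms are added, each of these inputs has tail $O(z^{-\alpha})$ on $[1,\infty)$ and belongs to $\mathcal N_W$. It therefore integrates $\Phi$, and Lemma 3.3 preserves this property. We obtain a counterexample $\nu$ with $\int\Phi\,d\nu<\infty$. Since $\Phi(z)\ge(z^2\wedge1)\Phi(1)$, it is a Lévy measure. Take $\eta=\nu+\nu(-\,\cdot)$ and no Gaussian part. □

EXAMPLE 7.2 (Singular kernels). Theorem 5.1 of [9] requires $f\in L^2$ when $\alpha<2$. This excludes $f(s)=s^{-\gamma}e^{-s}\mathbf 1(s>0)$ for $1/2\le\gamma<1/\alpha$. For this kernel (1.2) holds, and $\bar\rho(u)\sim u^{-1/\gamma}$ gives (4.1). With $\zeta=\alpha+i\theta$,

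$$\int_0^\infty f(s)^\zeta\,ds=\Gamma(1-\gamma\zeta)\,\zeta^{\gamma\zeta-1}\ne0.$$

Hence $X\in\mathcal R_\alpha$ implies $\eta\in\mathcal R_\alpha$ whenever the integral exists.
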